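# The Stratonovich parabolic Anderson equation with a Lévy generator: solvability, uniqueness and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that the Feynman–Kac formula gives a mild Stratonovich solution of $\partial_tu=\mathcal Lu+u\dot W$ when $\mathcal L$ generates a symmetric Lévy process and the noise has a nonnegative product covariance satisfying an integrability condition. Uniqueness was left open. We prove existence for every Lévy process and every stationary Gaussian noise under one spectral condition, which reduces to Song's in that setting. Under the same condition the solution is unique in a finite-energy class. We show that Song's condition is necessary even for tightness of the mollified solutions. Finally, we show that uniqueness is false for Song's definition of solution, and for stable generators and homogeneous noise we find the exact Hölder threshold for uniqueness, endpoint included.

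## 1. Setting and results

### 1.1 The equation

We study
$$\partial_tu=\mathcal Lu+u\dot W,\qquad u(0,\cdot)=u_0, \tag{1}$$
on $[0,\infty)\times\mathbb R^d$, with $u_0$ a bounded Borel function. Here $\mathcal L$ generates a Lévy process $X$, independent of the noise, with $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$. We write $\mathbb E^X$ and $\mathbb E^W$ for partial expectations, while $\mathbb E$ and $\|\cdot\|_p$ refer to the product space. Put
$$Q_tf(x)=\mathbb E^Xf(x+X_t),\qquad Kf(t)=\int_0^tQ_{t-s}f(s)\,ds .$$

The noise is centered, Gaussian and stationary. Its spectral measure $\Lambda\neq0$ is a symmetric tempered measure in the variable $\zeta=(\tau,\xi)\in\mathbb R\times\mathbb R^d$. Precisely, $W$ is an isonormal process on the real Hilbert space
$$H=\{f\in L^2(\Lambda):f(-\zeta)=\overline{f(\zeta)}\}.$$
For a real function $\varphi$ on space-time, $W(\varphi)$ means $W(\hat\varphi)$, where $\hat\varphi(\zeta)=\int e^{i\zeta\cdot(s,y)}\varphi(s,y)\,ds\,dy$. The completed σ-field $\mathcal F_t$ is generated by the $W(\varphi)$ with $\varphi$ supported in $[0,t]\times\mathbb R^d$.

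Random fields are jointly measurable and are identified with their modifications. Write
$$|f|_p=\sup_x\|f(x)\|_p,\qquad |w|_{p,T}=\sup_{0\le t\le T}|w(t)|_p .$$

Fix an even Schwartz probability density $\chi$, and let $\chi_\ell=\ell^{-d}\chi(\cdot/\ell)$. For $\varepsilon=(\varepsilon_0,\varepsilon_1)\in(0,1]^2$ set
$$\dot W^\varepsilon(t,x)=W(\varphi^\varepsilon_{t,x}),\qquad \varphi^\varepsilon_{t,x}(s,y)=\varepsilon_0^{-1}\mathbf 1_{[(t-\varepsilon_0)_+,\,t]}(s)\,\chi_{\varepsilon_1}(x-y).$$

**Definition** ([1, Definitions 4.4 and 4.5]). An adapted field $u$ is a *mild solution* of (1) if, for every $(t,x)$,
$$u(t,x)=Q_tu_0(x)+\lim_{\varepsilon\to0}K(u\dot W^\varepsilon)(t,x)\quad\text{in probability}. \tag{2}$$

All solutions considered below satisfy $|u|_{2,T}<\infty$ for every $T$, so the integrals in (2) converge absolutely.

The Feynman–Kac solution of the mollified equation is
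$$u^\varepsilon(t,x)=\mathbb E^X\Big[u_0(x+X_t)\exp\int_0^t\dot W^\varepsilon(t-r,x+X_r)\,dr\Big].$$

We call the following special case the *fractional setting*. The process $X$ is symmetric, and the covariance is $|t-s|^{-\beta}\gamma(x-y)$, where $0\le\beta<1$ and $\gamma=\int e^{i\xi\cdot x}\mu(d\xi)$ in the sense of distributions. Thus $\Lambda=c_\beta|\tau|^{\beta-1}d\tau\,\mu(d\xi)$ if $\beta>0$, and $\Lambda=\delta_0\otimes\mu$ if $\beta=0$. Song's condition is
$$\int\frac{\mu(d\xi)}{1+\Psi(\xi)^{1-\beta}}<\infty. \tag{I}$$

### 1.2 Previous results

**Existence.** Song [1, Theorem 4.6], extending [2, 3], proved that under (I) the Feynman–Kac formula gives a mild solution. That theorem is in the fractional setting with $\beta>0$. It also assumes that $X$ has transition densities, that $\mu$ has a density, and that $\gamma$ is a nonnegative function. It is still quoted as the solvability criterion in [5, 6].

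**Uniqueness.** This is explicitly left open in [1]. For the Laplacian, Hu, Huang, Nualart and Tindel [3, Section 5] proved uniqueness in weighted Besov spaces by Young integration. That method needs (I) with a power to spare. Chen, Deya, Ouyang and Tindel [4] treat rougher fractional noises for the Laplacian, for a renormalized equation.

**Necessity.** By [1, Proposition 3.2], (I) is necessary for the exponent in the Feynman–Kac formula to have finite variance. For time-independent noise and stable generators, Guo, Song and Wu [5, Theorem 1.6] show that it is necessary for a square-integrable solution given by a Stratonovich series.

### 1.3 New results

Let $z(\zeta)=i\tau+\Psi(\xi)$ be the symbol of $\partial_t-\mathcal L$. Our hypothesis is
$$\int\frac{\Lambda(d\zeta)}{1+|z(\zeta)|}<\infty. \tag{H}$$

In the fractional setting, (H) is equivalent to (I). For $\beta=0$ this is immediate. For $\beta>0$ it follows from $|z|\asymp|\tau|+\Psi$ and $\int|\tau|^{\beta-1}(a+|\tau|)^{-1}d\tau=Ca^{\beta-1}$.

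Under (H), $\dot W^\varepsilon$ has bounded variance, because
$$|\hat\varphi^\varepsilon_{t,x}|^2\le \frac{C_\varepsilon}{1+|\tau|+|\xi|^2}\le \frac{C'_\varepsilon}{1+|z|}.$$
In the fractional setting it has bounded variance whether or not (I) holds.

For an interval $J\subset[0,\infty)$ put
$$A_J(\zeta)=\int_Je^{-i\tau r+i\xi\cdot X_r}\,dr,\qquad V^{t,x}_J=W\big(e^{i\zeta\cdot(t,x)}A_J\big).$$
Formally, $V_J^{t,x}=\int_J\dot W(t-r,x+X_r)\,dr$. For an $H$-valued functional $F$ of $X$, we define $W(F)=\sum_k\langle F,e_k\rangle W(e_k)$, using an orthonormal basis of $H$. Given $X$, it is Gaussian with variance $\|F\|_H^2$.

Define
$$\varrho(h)^2=\int\min(h,|z|^{-1})^2\,d\Lambda,\qquad \omega_w^{p,T}(h)=\sup_{\substack{0\le s\le t\le T\\ t-s\le h}}|w(t)-Q_{t-s}w(s)|_p .$$
Among the fields with $|w|_{2,T}<\infty$ for all $T$, we define the *finite-energy class* $\mathcal E$ and the *Young class* $\mathcal Y$ by requiring, for all $T$,
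$$\mathcal E:\ \int_0^1\omega_w^{2,T}(h)^2\,\frac{dh}{h^2}<\infty,\qquad\qquad \mathcal Y:\ \int_0^1\varrho(h)\,\omega_w^{2,T}(h)\,\frac{dh}{h^2}<\infty .$$

**Theorem A (existence and uniqueness).** Let $X$ be any Lévy process and assume (H).

1. $\mathbb E\exp(\lambda\|A_{[0,t]}\|_H^2)<\infty$ for all $\lambda,t>0$.
2. The field
$$u(t,x)=\mathbb E^X\big[u_0(x+X_t)\exp V^{t,x}_{[0,t]}\big]$$
is a mild solution and belongs to $\mathcal E$. For all finite $p$ and $T$, $|u|_{p,T}<\infty$ and $|u^\varepsilon-u|_{p,T}\to0$, and the limit in (2) holds in $|\cdot|_{p,T}$.
3. $\mathcal E\subset\mathcal Y$, and $u$ is the only mild solution in $\mathcal Y$.

Parts 1 and 2 contain [1, Theorems 3.3 and 4.6]. They need no symmetry, no densities, no product structure and no sign condition on the covariance.

Asymmetry can enlarge the admissible class of noises. For time-independent noise in $d=1$ and $\Psi(\xi)=-i\xi+|\xi|^{1/2}$, condition (H) asks only that $\int(1+|\xi|)^{-1}d\mu<\infty$.

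Part 3 needs no room in (I). Even for the Laplacian it covers borderline noises outside the pathwise theory, such as
$$\mu(d\xi)=(1+|\xi|)^{2-2\beta-d}\log^{-2}(2+|\xi|)\,d\xi.$$

**Theorem B (necessity).** In the fractional setting, suppose that (I) fails and that $\inf u_0>0$. There is an absolute constant $c_0>0$ such that, for all $t>0$, $x\in\mathbb R^d$ and $M>0$,
$$\liminf_{\varepsilon\to0}\mathbb P\big(u^\varepsilon(t,x)>M\big)\ge c_0 .$$

Together with Theorem A, this shows that (I) is equivalent to tightness of $u^\varepsilon(t,x)$ at one point with $t>0$, along one sequence $\varepsilon\to0$. No moment bound or series expansion is assumed.

For the last theorem, let $\mathcal C_0$ be the space of adapted fields that vanish at $t=0$ and are bounded and uniformly continuous from $[0,T]\times\mathbb R^d$ into $L^p(\Omega)$, for all finite $p,T$. It is complete for the seminorms $|\cdot|_{p,T}$.

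The *homogeneous case* is the one in which $\Psi(\xi)=|\xi|^\alpha$ with $0<\alpha\le2$, and $\mu(cE)=c^{\beta'}\mu(E)$ for some $\beta'>0$. Examples are $\gamma=|x|^{-\beta'}$ and $\gamma=\prod_j|x_j|^{-\beta_j}$ with $\sum_j\beta_j=\beta'$. Put
$$\kappa=\frac12\Big(\beta+\frac{\beta'}\alpha\Big),\qquad [w]_{\theta,p,T}=\sup_{\substack{(t,x)\ne(s,y)\\ s,t\le T}}\frac{\|w(t,x)-w(s,y)\|_p}{(|t-s|+|x-y|^\alpha)^\theta}.$$
In this case (I) means $\kappa<1/2$. Let $\mathcal C^\theta$ consist of the fields with $|w|_{2,T}+[w]_{\theta,2,T}<\infty$ for all $T$.

**Theorem C (non-uniqueness and its threshold).** In the fractional setting assume (I), $0<\beta<1$, and that $\gamma$ is a nonnegative function or measure. This includes every nonzero noise covered by [1, Theorem 4.6]. Let $u$ be the solution of Theorem A.

1. The sample-continuous $w\in\mathcal C_0$ for which $u+w$ is a mild solution form a dense linear subspace of $\mathcal C_0$. This remains true if the limit in (2) is required to hold in every $|\cdot|_{p,T}$.
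2. In the homogeneous case, for $\theta>0$, $u$ is the only mild solution in $u+\mathcal C^\theta$ if and only if $\theta>\kappa$.

So the uniqueness question of [1] has a negative answer for the definition used there, and a positive answer in $\mathcal E$. To my knowledge Theorems A, B and C are new. I do not claim that (H) is necessary outside the fractional setting.

**Sources of the methods.** Lemma 1 is the classical John–Nirenberg argument; see [8, Appendix B]. Subadditivity of the square root of a self-intersection functional is a device I take from X. Chen [7]. Section 3 adapts the semigroup sewing of Gubinelli and Tindel [9] and Davie's local expansions [10] to a critical case; compare [11]. Section 5 uses the error-cancelling iteration of convex integration, which was applied to a linear equation in [12]. Apart from textbook facts, the proofs are self-contained.

## 2. The noise along a Lévy path

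**Lemma 1.** Let $r\mapsto f_r$ be a bounded measurable deterministic map into $H$, and put $Z_J=\int_Jf_re^{i\xi\cdot X_r}dr$. Suppose $m>0$ and $\mathbb E\|Z_{J'}\|_H^2\le m^2$ for every subinterval $J'$ of $J=[a,b]$. Then
$$\mathbb E\exp(c\|Z_J\|_H/m)\le2$$
for an absolute constant $c>0$.

*Proof.* The process $Z_r=Z_{[a,r]}$ is continuous and adapted to the filtration $(\mathcal F^X_r)$ of $X$. Multiplication by $e^{i\xi\cdot y}$ is an isometry of $H$. So the strong Markov property gives
$$\mathbb E\big[\|Z_b-Z_\sigma\|_H^2\mid\mathcal F^X_\sigma\big]\le m^2$$
for every stopping time $\sigma$ with values in $[a,b]$. For two such times $\sigma\le\sigma'$ it follows that $\mathbb E[\|Z_{\sigma'}-Z_\sigma\|_H\mid\mathcal F^X_\sigma]\le2m$.

Let $\sigma_0=a$ and
$$\sigma_{k+1}=b\wedge\inf\{r\ge\sigma_k:\|Z_r-Z_{\sigma_k}\|_H=4m\}.$$
Markov's inequality gives $\mathbb P(\sigma_{k+1}<b)\le\frac12\mathbb P(\sigma_k<b)$. Therefore $\mathbb P(\|Z_J\|_H>4km)\le\mathbb P(\sigma_k<b)\le2^{-k}$, and the claim follows. ∎

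The second estimate in the next lemma says that conditioning on the endpoint gains a full power of $|z|$. It replaces both heat-kernel smoothing and positivity of the covariance.

**Lemma 2.** For every Lévy process, every $\zeta$ and every interval $J\subset[0,h]$,
$$\mathbb E|A_J|^2\le\min\Big(|J|^2,\frac{4|J|}{|z|}\Big),\qquad \mathbb E\big|\mathbb E[A_J\mid X_h]\big|^2\le216\min\Big(h,\frac1{|z|}\Big)^2 .$$

*Proof.* We have $\mathbb E|A_J|^2=2\operatorname{Re}\int_0^{|J|}\int_0^re^{-sz}ds\,dr$ and $\operatorname{Re}z\ge0$. This gives the first bound.

For the second bound we couple two copies $X,X'$ of the process on $[0,h]$. Take a Poisson point process of jump sizes with intensity $h\nu$, where $\nu$ is the Lévy measure. Give each jump two independent uniform times in $[0,h]$, one for $X$ and one for $X'$. Give the two Brownian parts the same endpoint and independent bridges. Assemble both processes by the Lévy–Itô formula.

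Let $\mathcal G$ be generated by the jump sizes and the Brownian endpoint. Then $X_h$ is $\mathcal G$-measurable, and $X,X'$ are independent and identically distributed given $\mathcal G$. Hence
$$\mathbb E\big|\mathbb E[A_J\mid X_h]\big|^2\le\mathbb E\big|\mathbb E[A_J\mid\mathcal G]\big|^2=\mathbb E\big[A_J\overline{A'_J}\big].$$

Fix $r,s\in[0,h]$, and put $a=r(1-s/h)$ and $a'=s(1-r/h)$. In $X_r-X'_s$:

- the jumps counted only in $X_r$ have intensity $a\nu$;
- the jumps counted only in $X'_s$ are independent of these and have intensity $a'\nu$;
- the drift and the compensator carry the factor $r-s=a-a'$;
- the Gaussian covariance carries the factor $r+s-2rs/h=a+a'$.

Thus $\mathbb Ee^{i\xi\cdot(X_r-X'_s)}=e^{-a\Psi(\xi)-a'\overline{\Psi(\xi)}}$. Writing $z=z_1+iz_2$, we obtain
$$\mathbb E\big[A_J\overline{A'_J}\big]=\int_J\int_Je^{-iz_2(r-s)}F(r,s)\,dr\,ds,\qquad F=e^{-z_1k},\quad k=r+s-\frac{2rs}h. \tag{3}$$

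The number $k$ is a convex combination of $r$ and $h-r$, and also of $s$ and $h-s$. So $2k\ge\min(r,h-r)+\min(s,h-s)$, and
$$\int_0^h\int_0^hF\le\min(h,4/z_1)^2.$$

Next, $F$ takes values in $[0,1]$ and is monotone in each variable when the other is fixed. Also $|\partial_r\partial_sF|\le(z_1^2+2z_1/h)F$, so $\iint|\partial_r\partial_sF|\le16+8=24$.

Integrate (3) by parts in both variables, using the primitives of $e^{-iz_2r}$ and $e^{iz_2s}$ that vanish at the left end of $J$. These primitives are bounded by $2/|z_2|$. There is one corner term, two edge terms and one interior term, so (3) is at most
$$\frac4{z_2^2}(1+2+24)=\frac{108}{z_2^2}.$$
Since $\max(z_1^2,z_2^2)\ge|z|^2/2$, the two bounds on (3) prove the lemma. ∎

Assume (H) for the rest of this section and in Section 3. Put
$$v(h)=\int\min(h^2,4h/|z|)\,d\Lambda.$$
The functions $v$ and $\varrho$ are finite, positive and nondecreasing. Moreover
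$$v(h)=o(h)\ \ (h\to0),\qquad \int_0^1\frac{\varrho(h)^2}{h^2}dh\le\int\min\Big(1,\frac2{|z|}\Big)d\Lambda<\infty,\qquad \varrho(h)\ge\varrho(1)h\ \ (h\le1). \tag{4}$$
The first statement follows from dominated convergence, the second from Fubini's theorem, and the third from the definition.

For $J\subset[0,t]$ write $V_J^{\varepsilon,t,x}=\int_J\dot W^\varepsilon(t-r,x+X_r)\,dr$, and set $V_J^{0,t,x}=V_J^{t,x}$. We drop $t,x$ when they are clear.

**Lemma 3.** For all $\lambda,T>0$ we have $\sup_{|J|\le T}\mathbb E\exp(\lambda\|A_J\|_H^2)<\infty$. Moreover, the following hold uniformly in $t\le T$, $x$ and $J\subset[0,t]$. In (a) and (b) they are also uniform in $\varepsilon$, including $\varepsilon=0$.

(a) $\|V_J^\varepsilon\|_p\le C_p\,v(|J|)^{1/2}$ and $\mathbb Ee^{\lambda|V^\varepsilon_J|}\le C_{\lambda,T}$.

(b) $\|\mathbb E^X[V_J^\varepsilon\mid X_h]\|_2\le C\varrho(h)$ if $J\subset[0,h]$.

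(c) $\|V_J^\varepsilon-V_J^0\|_2\to0$ as $\varepsilon\to0$.

*Proof.* Apply Lemmas 1 and 2 with $f_r=e^{-i\tau r}\mathbf 1_{|\zeta|\le L}$, and let $L\to\infty$. By monotone convergence,
$$\mathbb E\exp\big(c\|A_J\|_H/v(h)^{1/2}\big)\le2\qquad(|J|\le h). \tag{5}$$

Split an interval $J$ of length at most $T$ into $n$ equal intervals $J_j$. Each $\|A_{J_j}\|_H$ depends only on the increments of $X$ within $J_j$, so these norms are independent. The triangle inequality, (5) and Markov's inequality give
$$\mathbb P\big(\|A_J\|_H^2>4c^{-2}n^2v(T/n)\big)\le2^ne^{-2n}\le e^{-n}.$$
By (4), $n^2v(T/n)=o(n)$. So $\mathbb P(\lambda\|A_J\|_H^2>n/2)\le e^{-n}$ for all $n\ge n_0(\lambda,T)$. This proves the first assertion.

By Fubini's theorem, $V_J^\varepsilon=W(e^{i\zeta\cdot(t,x)}A^\varepsilon_J)$, where
$$A_J^\varepsilon=\int_0^1\!\int_{\mathbb R^d}e^{-i\zeta\cdot(\varepsilon_0s,\,\varepsilon_1y)}\,A_{J\cap[0,\,t-\varepsilon_0s]}\ \chi(y)\,dy\,ds .$$
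This is an average of variables $A_{J'}$ with $J'\subset J$, each multiplied by a deterministic function of modulus one. By Jensen's inequality, $A^\varepsilon_J$ satisfies (5), the first assertion and the bounds of Lemma 2.

Now (a) follows because $V^\varepsilon_J$ is Gaussian given $X$. Part (b) follows from $\mathbb E^X[W(F)\mid X_h]=W(\mathbb E[F\mid X_h])$.

Finally, let $m_\varepsilon(\zeta)=\int_0^1\int e^{-i\zeta\cdot(\varepsilon_0s,\varepsilon_1y)}\chi(y)\,dy\,ds$. Then
$$\|V_J^\varepsilon-V_J^0\|_2\le v(\varepsilon_0)^{1/2}+\Big(\int|1-m_\varepsilon|^2\min(T^2,4T/|z|)\,d\Lambda\Big)^{1/2}.$$
This tends to zero by dominated convergence, which proves (c). ∎

We also need one Gaussian estimate. Suppose that, for each fixed path $X$, the variable $F$ lies in the first or second Wiener chaos of $W$. Then for $p\ge2$ and $1\le q<p$,
$$\big\|\mathbb E^X[F\,f(x+X_h)]\big\|_q\le C_{p,q}\|F\|_2\,|f|_p . \tag{6}$$

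To see this, bound the expectation by $(\mathbb E^XF^2)^{1/2}(\mathbb E^Xf(x+X_h)^2)^{1/2}$. By Minkowski's inequality, the second factor has $L^p$ norm at most $|f|_p$. By Minkowski's inequality and the equivalence of moments on a fixed chaos, the first factor has $L^r$ norm at most $C_r\|F\|_2$ for every $r<\infty$. Hölder's inequality gives (6). No independence between $F$ and $f$ is needed.

## 3. Proof of Theorem A

Part 1 is contained in Lemma 3. The inclusion $\mathcal E\subset\mathcal Y$ follows from (4) and the Cauchy–Schwarz inequality.

### 3.1 Operator bounds

For $0\le s\le t\le T$ and $h=t-s$, define
$$N^\varepsilon_{s,t}f(x)=\mathbb E^X\big[V^{\varepsilon,t,x}_{[0,h]}f(x+X_h)\big],\qquad U_{s,t}f(x)=\mathbb E^X\big[\exp(V^{t,x}_{[0,h]})f(x+X_h)\big],$$
and write $N=N^0$.

In $N^\varepsilon$ we may replace $V^\varepsilon$ by $\mathbb E^X[V^\varepsilon\mid X_h]$. So (6) and Lemma 3(b),(c) give, for $p\ge2$ and $1\le q<p$,
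$$|N^\varepsilon_{s,t}f|_q\le C\varrho(h)|f|_p,\qquad |(N^\varepsilon_{s,t}-N_{s,t})f|_q\le o(1)\,|f|_p . \tag{7}$$
Here $C$ is independent of $\varepsilon$, and $o(1)\to0$ as $\varepsilon\to0$, uniformly in $s,t$.

Next use Hölder's inequality on the product space, Lemma 3(a) and $|e^a-1-a|\le a^2e^{|a|}$. For all $1\le q<p$ this gives
$$|U_{s,t}f|_q\le C|f|_p,\qquad |(U_{s,t}-Q_h-N_{s,t})f|_q\le Cv(h)|f|_p . \tag{8}$$

Let $r\le s\le t$ and $X'=X_{t-s+\cdot}-X_{t-s}$. Splitting the integral that defines $A$ shows that
$$V^{t,x}_{[0,t-r]}(X)=V^{t,x}_{[0,t-s]}(X)+V^{s,\,x+X_{t-s}}_{[0,s-r]}(X').$$
Since $X'$ is independent of the path up to time $t-s$,
$$U_{r,t}f=U_{s,t}U_{r,s}f\qquad\text{whenever }|f|_p<\infty\text{ for some }p>1. \tag{9}$$

For nonzero $\varepsilon$, the Markov property also gives
$$N^\varepsilon_{s,t}f=\int_s^tQ_{t-r}\big[\dot W^\varepsilon(r)\,Q_{r-s}f\big]\,dr. \tag{10}$$

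### 3.2 The Stratonovich integral

Put $I^\varepsilon_{s,t}w=\int_s^tQ_{t-r}[w(r)\dot W^\varepsilon(r)]\,dr$. For $s\le m\le t$,
$$I^\varepsilon_{s,t}w=Q_{t-m}I^\varepsilon_{s,m}w+I^\varepsilon_{m,t}w. \tag{11}$$

**Proposition 4.** Let $p\ge2$ and $1\le q<p$. Suppose that $|w|_{p,T}<\infty$ and that
$$\Theta(h):=\int_0^h\varrho(r)\,\omega_w^{p,T}(r)\,\frac{dr}{r^2}<\infty.$$
Then $I^\varepsilon_{s,t}w$ converges in $|\cdot|_q$ as $\varepsilon\to0$, uniformly in $0\le s\le t\le T$. The limit $I_{s,t}w$ satisfies (11), and
$$|I_{s,t}w-N_{s,t}w(s)|_q\le C(t-s)\,\Theta(t-s). \tag{12}$$

*Proof.* Write $\omega=\omega_w^{p,T}$ and $h=t-s$. By the last bound in (4), $\int_0^1\omega(r)r^{-1}dr<\infty$. Since $\omega$ is monotone, $\omega(0+)=0$.

Fix a nonzero $\varepsilon$. Let $\mathcal D_n$ be the partition of $[s,t]$ into $2^n$ equal intervals, and set
$$S_n=\sum_{[a,b]\in\mathcal D_n}Q_{t-b}N^\varepsilon_{a,b}w(a).$$
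By (10) and Hölder's inequality, $|S_n-I^\varepsilon_{s,t}w|_q\le C_\varepsilon h\,\omega(2^{-n}h)\to0$.

Let $m$ be the midpoint of $[a,b]$. Formula (10) gives $N^\varepsilon_{a,b}=Q_{b-m}N^\varepsilon_{a,m}+N^\varepsilon_{m,b}Q_{m-a}$. Hence
$$S_{n+1}-S_n=\sum_{[a,b]\in\mathcal D_n}Q_{t-b}N^\varepsilon_{m,b}\big(w(m)-Q_{m-a}w(a)\big).$$
Each $Q_r$ is a contraction for $|\cdot|_q$. With $r_n=2^{-n-1}h$, the bound (7) and monotonicity give
$$|S_{n+1}-S_n|_q\le C2^n\varrho(r_n)\omega(r_n)\le Ch\int_{r_n}^{2r_n}\varrho(r)\omega(r)\frac{dr}{r^2}.$$
Summing over $n$ proves (12) for $I^\varepsilon$ and $N^\varepsilon$, with a constant independent of $\varepsilon$.

Now divide $[s,t]$ into $n$ equal parts with endpoints $t_j$. By (11) and the bound just proved,
$$\Big|I^\varepsilon_{s,t}w-\sum_{j<n}Q_{t-t_{j+1}}N^\varepsilon_{t_j,t_{j+1}}w(t_j)\Big|_q\le CT\,\Theta(T/n).$$
For fixed $n$, the sum converges as $\varepsilon\to0$, uniformly in $s,t$, by (7). Since $\Theta(T/n)\to0$, the family $I^\varepsilon_{s,t}w$ is uniformly Cauchy. Both (11) and (12) pass to the limit. ∎

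### 3.3 Existence

The field in Theorem A is $u(t)=U_{0,t}u_0$. By (8), $|u|_{p,T}<\infty$ for all $p,T$.

By Lemma 3(a),(c) and interpolation, $V^\varepsilon\to V$ uniformly in every $L^p$. The inequality $|e^a-e^b|\le|a-b|(e^a+e^b)$ and Lemma 3(a) then give $|u^\varepsilon-u|_{p,T}\to0$. Each $u^\varepsilon$ is adapted, so $u$ is adapted.

By (9), $u(t)=U_{s,t}u(s)$. Hence (8) gives, for every finite $q$,
$$|u(t)-Q_{t-s}u(s)-N_{s,t}u(s)|_q\le Cv(t-s). \tag{13}$$
With (7) and (4), this yields $\omega_u^{q,T}(h)\le C\varrho(h)$ for $h\le1$. So $u\in\mathcal E$, and Proposition 4 applies to $u$ with every $p$.

Let $e(t)=u(t)-Q_tu_0-I_{0,t}u$. By (11), (12) and (13),
$$|e(t)-Q_{t-s}e(s)|_q\le C\big(v(t-s)+(t-s)\Theta(t-s)\big)=o(t-s),$$
uniformly on $[0,T]$. Also $e(0)=0$. Telescoping over $n$ equal steps gives $|e(t)|_q\le n\,o(1/n)$, so $e=0$. This proves part 2.

### 3.4 Uniqueness

Let $\tilde u\in\mathcal Y$ be a mild solution. Apply Proposition 4 with $p=2$ and $q=3/2$. The limit in (2) must equal $I_{0,t}\tilde u$. By (11),
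$$\tilde u(t)=Q_{t-s}\tilde u(s)+I_{s,t}\tilde u.$$
Combining (12) and (8), we get
$$|\tilde u(t)-U_{s,t}\tilde u(s)|_{3/2}=o(t-s)$$
uniformly on $[0,T]$. With $t_j=jt/n$, the flow property (9) gives
$$\tilde u(t)-u(t)=\sum_{j<n}U_{t_{j+1},t}\big(\tilde u(t_{j+1})-U_{t_j,t_{j+1}}\tilde u(t_j)\big).$$
By (8) with $p=3/2$ and $q=1$, the right side has $|\cdot|_1$ norm at most $Cn\,o(1/n)$. Hence $\tilde u=u$. ∎

## 4. Proof of Theorem B

It suffices to treat $u_0\equiv1$. Fix $t>0$ and $x$. Then $V^\varepsilon:=\int_0^t\dot W^\varepsilon(t-r,x+X_r)\,dr$ equals $W(Z_{[0,t]})$, where $Z$ is as in Lemma 1 with $f_r=\hat\varphi^\varepsilon_{t-r,x}$. For $J\subset[0,t]$,
$$\mathbb E\|Z_J\|_H^2=\int_J\int_Jk_\varepsilon(t-r,t-s)\int|\hat\chi(\varepsilon_1\xi)|^2e^{-|r-s|\Psi(\xi)}\mu(d\xi)\,dr\,ds,$$
where
$$k_\varepsilon(a,b)=\varepsilon_0^{-2}\int_{(a-\varepsilon_0)_+}^a\int_{(b-\varepsilon_0)_+}^b|a'-b'|^{-\beta}\,db'\,da'.$$
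The integrand is nonnegative. So this second moment is largest for $J=[0,t]$. Call that value $\sigma_\varepsilon^2$.

By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\sigma_\varepsilon^2\ge\int\!\int_0^t\!\int_0^t|r-s|^{-\beta}e^{-|r-s|\Psi}\,dr\,ds\,d\mu\ge c_t\int(1+\Psi)^{\beta-1}d\mu=\infty .$$
The second inequality comes from restricting to $|r-s|\le t/(2+2\Psi)$.

We have $\mathbb E(V^\varepsilon)^2=\sigma_\varepsilon^2$. By Lemma 1,
$$\mathbb E(V^\varepsilon)^4=3\,\mathbb E\|Z_{[0,t]}\|_H^4\le C\sigma_\varepsilon^4$$
with an absolute constant $C$. The Paley–Zygmund inequality gives $\mathbb P(|V^\varepsilon|\ge\sigma_\varepsilon/2)\ge2c_0$ for an absolute $c_0>0$.

Let $\Xi=\mathbb E^X\cosh V^\varepsilon$. Since $W$ and $-W$ have the same law, $\Xi$ is the average of two variables distributed as $u^\varepsilon(t,x)$. On the event $\{\Xi\le M\}$, apply Markov's inequality in $X$. This gives
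$$2c_0\le\mathbb P(\Xi>M)+\frac M{\cosh(\sigma_\varepsilon/2)}\le2\,\mathbb P\big(u^\varepsilon(t,x)>M\big)+\frac M{\cosh(\sigma_\varepsilon/2)}.$$
Now let $\varepsilon\to0$. ∎

## 5. Proof of Theorem C

By linearity it suffices to construct solutions with $u_0=0$. The mechanism is that a small field $B$, correlated with the noise, can satisfy $B\dot W\approx1$. Adding a multiple of $B$ to an approximate solution then cancels its error while hardly changing the field.

Write $I^\varepsilon w=K(w\dot W^\varepsilon)$, and $Iw$ for its limit. Outside the homogeneous case we set $\alpha=1$ and $\kappa=\beta/2$, solely to define the Hölder seminorm. In both cases $0<\kappa<1/2$.

### 5.1 Smooth fields

Let $\mathcal S$ consist of the adapted fields $a$ such that:

- $a$ vanishes for $t\le t_0$, for some $t_0=t_0(a)>0$;
- $a$ is $C^\infty$ as a map into every $L^p(\Omega)$, $p<\infty$;
- $a$ and all its derivatives have finite seminorms $|\cdot|_{p,T}$.

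The space $\mathcal S$ is dense in $\mathcal C_0$. Indeed, extend a field by zero to negative times and convolve it with a smooth approximate identity compactly supported in $\{t>0\}$. This preserves adaptedness.

The operator $D=\partial_t-\mathcal L$, with $\mathcal L$ in Lévy–Khintchine form, maps $\mathcal S$ into itself. Dynkin's formula gives $KDa=a$. In particular $\omega_a^{p,T}(h)\le h|Da|_{p,T}$. By Proposition 4, $I^\varepsilon a\to Ia$ in every seminorm. Since $a\dot W^\varepsilon\in\mathcal C_0$ and $K$ preserves $\mathcal C_0$, we have $Ia\in\mathcal C_0$.

The identity $a=KDa$ and the Markov property give
$$a(t-r,x+X_r)=\mathbb E^X\Big[\int_r^tDa(t-h,x+X_h)\,dh\ \Big|\ \mathcal F^X_r\Big].$$
So, for any field $f$ with all $|f|_{p,T}$ finite, Fubini's theorem yields
$$K(af)(t,x)=\int_0^t\mathbb E^X\Big[Da(t-h,x+X_h)\int_0^hf(t-r,x+X_r)\,dr\Big]dh. \tag{14}$$

### 5.2 The corrector

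**Lemma 5.** There is a constant $C_*$ with the following property. For every $R\in\mathcal S$ there are fields $w_n\in\mathcal S$ and numbers $b_n^\varepsilon\in[0,C_*]$, with $b_n^\varepsilon\to1$ as $\varepsilon\to0$ for each $n$, such that for all $p,T$
$$|w_n|_{p,T}+[w_n]_{\kappa,p,T}+\sup_\varepsilon|I^\varepsilon w_n-b_n^\varepsilon R|_{p,T}\longrightarrow0\qquad(n\to\infty).$$

*Proof.* **Step 1: the building block.** Fix a probability density $g\in C_c^\infty((0,1))$, and let $\psi$ be the standard Gaussian density on $\mathbb R^d$. For $0<\eta<1$, let $\ell=\eta^{1/\alpha}$ in the homogeneous case and $\ell=1$ otherwise. With $g_\eta=\eta^{-1}g(\cdot/\eta)$ and $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$, put
$$G_\eta=g_\eta*|\cdot|^{-\beta},\qquad M_\ell=\int\hat\psi(\ell\xi)\,\mu(d\xi)\in(0,\infty),$$
$$B_\eta(t,x)=\frac{W\big(g_\eta(t-\cdot)\,\psi_\ell(x-\cdot)\big)}{G_\eta(0)\,M_\ell}.$$

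The function $G_\eta$ is continuous, with $G_\eta(0)=c\eta^{-\beta}$ for some $c>0$ and $0\le G_\eta\le C\eta^{-\beta}$. In the homogeneous case $M_\ell=\ell^{-\beta'}M_1$.

The Gaussian field $B=B_\eta$ is stationary and smooth, and $B(t,x)$ is $\mathcal F_t$-measurable for $t\ge\eta$. Its variance is at most $C\eta^\beta/M_\ell$. Scaling the variances of its derivatives in the same way gives, in both cases,
$$\|B\|_p\le C_p\eta^\kappa,\qquad\|\partial_tB\|_p\le C_p\eta^{\kappa-1},\qquad\|\nabla B\|_p\le C_p\eta^{\kappa-1/\alpha}. \tag{15}$$

**Step 2: the mean of $B\dot W^\varepsilon$.** We have
$$\mathbb E\big[B(t,x)\dot W^\varepsilon(s,y)\big]=\frac1{\varepsilon_0}\int_{(s-\varepsilon_0)_+}^s\frac{G_\eta(t-s')}{G_\eta(0)}\,ds'\cdot\frac{(\psi_\ell*\chi_{\varepsilon_1}*\gamma)(x-y)}{M_\ell}.$$
The second factor is nonnegative because $\gamma\ge0$. It is at most $1$ by its Fourier representation. Hence
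$$0\le\mathbb E\big[B(t,x)\dot W^\varepsilon(s,y)\big]\le C_*, \tag{16}$$
where $C_*$ depends only on $g$ and $\beta$.

Let $b^\varepsilon(t)$ be this covariance at $(s,y)=(t,x)$. It is nondecreasing in $t$, and equals a constant $\bar b^\varepsilon$ for $t\ge\varepsilon_0$. For fixed $\eta$, $\bar b^\varepsilon\to1$ as $\varepsilon\to0$.

Since $\int_0^{\varepsilon_0}G_\eta\le C\varepsilon_0^{1-\beta}$, we also have $\bar b^\varepsilon\le C(\eta/\varepsilon_0)^\beta$. Treating the cases $\varepsilon_0\le t_0$ and $\varepsilon_0>t_0$ separately, we obtain for every $t_0>0$
$$\sup_\varepsilon\sup_{t\ge t_0}|b^\varepsilon(t)-\bar b^\varepsilon|\le C(\eta/t_0)^\beta. \tag{17}$$

**Step 3: the fluctuation of $B\dot W^\varepsilon$.** Let $f(t,x)=B(t,x)\dot W^\varepsilon(t,x)-b^\varepsilon(t)$. For $h\le t\le T$ put
$$F=\int_0^hf(t-r,x+X_r)\,dr.$$
For fixed $X$, $F$ lies in the second chaos. Write $B_r$ and $\dot W_r$ for the values of $B$ and $\dot W^\varepsilon$ at $(t-r,x+X_r)$. Wick's formula gives
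$$\mathbb E^WF^2=\int_0^h\!\!\int_0^h\Big(\mathbb E^W[B_rB_s]\,\mathbb E^W[\dot W_r\dot W_s]+\mathbb E^W[B_r\dot W_s]\,\mathbb E^W[\dot W_rB_s]\Big)dr\,ds.$$
All four covariances are nonnegative. Bound the first factor of each product by (15) and (16) respectively. By Lemma 3(a),
$$\|F\|_2^2\le C\eta^{2\kappa}\,\|V^\varepsilon_{[0,h]}\|_2^2+C_*\,\mathbb E\Big[V^\varepsilon_{[0,h]}\int_0^hB_s\,ds\Big]\le C_T\,\eta^\kappa, \tag{18}$$
uniformly in $\varepsilon$.

**Step 4: one scale.** Let $a=DR$, so that $Ka=R$, and take $\eta<t_0(a)$. Then $aB_\eta\in\mathcal S$, and
$$I^\varepsilon(aB_\eta)-\bar b^\varepsilon R=K\big(a\,(b^\varepsilon(\cdot)-\bar b^\varepsilon)\big)+K(af).$$
Bound the first term by (17). Bound the second by (14), (6) and (18). This gives
$$\sup_\varepsilon|I^\varepsilon(aB_\eta)-\bar b^\varepsilon R|_{p,T}\le C_{R,p,T}\,(\eta^\beta+\eta^{\kappa/2}). \tag{19}$$

By (15), $|aB_\eta|_{p,T}\le C\eta^\kappa$. Write $\mathsf d=|t-s|+|x-y|^\alpha$. Using (15) again, together with $\alpha\le2$, we get for $s,t\le T$
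$$\|(aB_\eta)(t,x)-(aB_\eta)(s,y)\|_p\le C\eta^\kappa\min\big(1,(\mathsf d/\eta)^{1/2}\big). \tag{20}$$

**Step 5: averaging over scales.** For large $n$ set
$$w_n=\frac1n\sum_{j=n+1}^{2n}aB_{2^{-j}},$$
and let $b_n^\varepsilon$ be the average of the corresponding constants $\bar b^\varepsilon$. By Step 4, the first and third quantities in the lemma tend to zero.

Since $0<\kappa<1/2$,
$$\sum_{j\in\mathbb Z}2^{-j\kappa}\min\big(1,(2^j\mathsf d)^{1/2}\big)\le C\,\mathsf d^\kappa.$$
So (20) gives $[w_n]_{\kappa,p,T}\le C/n$. ∎

### 5.3 The iteration

Fix $w_0\in\mathcal S$, an integer $L\ge2$ and $\delta\in(0,1)$. Write $|\cdot|_{(k)}=|\cdot|_{L+k,L+k}$ and $[\cdot]_{(k)}=[\cdot]_{\kappa,L+k,L+k}$. These seminorms increase with $k$.

Suppose that $w_0,\dots,w_{k-1}\in\mathcal S$ have been chosen. Put
$$s_k=\sum_{j<k}w_j,\qquad R_k=s_k-Is_k\in\mathcal C_0.$$
Choose $\tilde R_k\in\mathcal S$ with $|R_k-\tilde R_k|_{(k)}\le\delta2^{-k}$. By Lemma 5, choose $w_k\in\mathcal S$ and numbers $b_k^\varepsilon\in[0,C_*]$, tending to $1$ as $\varepsilon\to0$, such that
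$$|w_k|_{(k)}+[w_k]_{(k)}+\sup_\varepsilon|I^\varepsilon w_k-b^\varepsilon_k\tilde R_k|_{(k)}\le\delta2^{-k}. \tag{21}$$

Letting $\varepsilon\to0$ gives $|Iw_k-\tilde R_k|_{(k)}\le\delta2^{-k}$. Since $R_{k+1}=R_k+w_k-Iw_k$, it follows that
$$|R_{k+1}|_{(k)}\le3\delta2^{-k}. \tag{22}$$
Then $|\tilde R_{k+1}|_{(k)}\le4\delta2^{-k}$. Applying (21) at step $k+1$, we obtain
$$\sup_\varepsilon|I^\varepsilon w_{k+1}|_{(k)}\le(4C_*+1)\,\delta2^{-k}. \tag{23}$$

By (21), the series $w=\sum_{k\ge0}w_k$ converges in $\mathcal C_0$, and $|w-w_0|_{L,L}\le\delta$. Also $[w]_{\kappa,p,T}<\infty$ for all $p,T$. So $w$ has a continuous modification, by Kolmogorov's criterion.

For fixed $\varepsilon$, Hölder's inequality gives $I^\varepsilon w=\sum_kI^\varepsilon w_k$. By (23), this series converges in every seminorm, uniformly in $\varepsilon$. We may therefore let $\varepsilon\to0$ term by term. Using (22),
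$$\lim_{\varepsilon\to0}I^\varepsilon w=\sum_kIw_k=\lim_{k\to\infty}(s_k-R_k)=w$$
in every $|\cdot|_{p,T}$.

Thus $w$ is a mild solution with zero initial value. Since $w_0$, $L$ and $\delta$ were arbitrary and $\mathcal S$ is dense in $\mathcal C_0$, part 1 follows.

### 5.4 The threshold

Consider the homogeneous case. The solutions just constructed lie in $\mathcal C^\kappa$. Their moments are bounded, so they also lie in $\mathcal C^\theta$ for every $\theta\le\kappa$. Hence uniqueness fails for $\theta\le\kappa$.

Now let $\theta>\kappa$ and $w\in\mathcal C^\theta$. Lowering $\theta$ if necessary, we may assume $\theta<1$. Then $\mathbb E|X_1|^{\alpha\theta}<\infty$, and self-similarity gives
$$\omega_w^{2,T}(h)\le[w]_{\theta,2,T}\,\sup_{r\le h}\mathbb E\big(r+|X_r|^\alpha\big)^\theta\le Ch^\theta.$$

The dilation $(\tau,\xi)\mapsto(c\tau,c^{1/\alpha}\xi)$ multiplies $z$ by $c$ and the $\Lambda$-measure of sets by $c^{2\kappa}$. Hence $\varrho(h)=\varrho(1)h^{1-\kappa}$, and
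$$\int_0^1\varrho(h)\,\omega_w^{2,T}(h)\,\frac{dh}{h^2}\le C\int_0^1h^{\theta-\kappa-1}dh<\infty .$$
Therefore $u+\mathcal C^\theta\subset\mathcal Y$, and Theorem A gives uniqueness. ∎
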